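\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand\V{\mathcal V}
\newcommand\Vb{\mathcal V_{\mathrm b}}
\newcommand\bT{{}^{\mathrm b}T}
\newcommand\CI{\mathcal C^\infty}
\newcommand\R{\mathbb R}
\newcommand\oG{\overline G}
\newcommand\ot{\mathbin{\widetilde\times}}
\newcommand\fa{\mathfrak a}
\newcommand\fl{\mathfrak l}
\newcommand\fk{\mathfrak k}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\tr{\operatorname{tr}}

\begin{document}
\title{Configuration spaces for fibred structures and semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact manifold with corners carrying a fibred structure we
construct $n$-fold stretched products, for all $n$, such that every
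projection lifts to a b-fibration. This extends the theorem of Melrose and
Singer from the scattering structure to weighted edge and fibred boundary
structures and to the iterated edge, fibred corner and quasi-fibred
boundary structures. For regular Lie structures on a manifold with boundary
the hypothesis is also necessary. We then show that a connected semisimple
Lie group with finite centre has a simplicial compactification if and only
if its simple factors have real rank at most one. In particular
$\mathrm{SL}(3,\R)$ has none, which disproves a conjecture of Melrose.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A geometry at infinity on the interior of a compact manifold with corners
$M$ is conveniently recorded by a Lie algebra $\V$ of vector fields on $M$.
Kernels adapted to $\V$ live on a resolution of $M^2$ and are composed on a
resolution of $M^3$. For the scattering vector fields on a manifold with
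boundary, Melrose and Singer \cite{MS} showed that this sequence continues.
All the powers have permutation-invariant resolutions, and the projections
between them are b-fibrations. Melrose \cite{Mel} later made such
properties the axioms of a \emph{generalized product}. He suggested that
essentially all the known calculi of this kind arise from one. He also
conjectured that every real reductive Lie group $G$ with connected centre
has a \emph{simplicial compactification}, that is, a compact generalized
product with interiors $G\backslash G^n$.

Our first result, Theorem~\ref{main}, extends the construction of \cite{MS}
to all \emph{fibred structures} on compact manifolds with corners. These
are obtained from the b-vector fields by treating the boundary
hypersurfaces in turn. At each one, the vector fields transversal to a
fibration are multiplied by positive powers of the defining function. The
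powers may depend on the direction and the directions need not be
integrable, but the fibrations must be nested at the corners.

The second result, Theorem~\ref{converse}, is a converse on manifolds with
boundary. Call $\V$ regular if it has local frames $x^{w_\alpha}V_\alpha$,
where $x$ defines the boundary and the $V_\alpha$ form a b-frame. A regular
structure has stretched products of all orders exactly when it is fibred,
and this is already forced by the existence of a triple space. We do not
classify non-regular structures, and in the presence of corners we prove
only sufficiency.

The third result, Theorems~\ref{rankone} and~\ref{higher}, decides the
conjecture for connected semisimple groups with finite centre:
\[
G\text{ has a simplicial compactification}\iff
\text{its simple factors have real rank}\le1.
\]
Since $\mathrm{SL}(3,\R)$ has trivial centre, the conjecture is false. The
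proof assumes nothing about the compactification beyond the axioms.

Double spaces, and in most cases triple spaces, have been built separately
for the edge \cite{Maz}, $\Theta$ \cite{EMM}, fibred boundary \cite{MM,GH},
iterated edge \cite{AGR}, fibred corner \cite{DLR} and quasi-fibred
boundary \cite{KR1} structures. For all $n$, Kottke \cite{Ko} treats vector
spaces with many-body structures, and \cite{Mel} treats the b,
semiclassical and adiabatic cases. An extension to fibred cusps is
indicated in \cite{MS}. Kottke and Rochon \cite{KR2} introduce the ordered
products which we use, and announce a treatment of known calculi by means
of them. Weighted Fulton--MacPherson spaces, in which interior collisions
are resolved, are constructed in \cite{GD}. Product spaces for
$\mathrm{SL}(2)$ appear in \cite{ADM}. Our spaces need not coincide with
the earlier ones where both are defined.

\subsection*{Adding a point}
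We avoid commuting blow-ups. Only the double space is constructed by blow
up, and the higher spaces are defined as closures of graphs, which makes
their symmetry evident. To see that they are manifolds we add one point at
a time, as Knudsen \cite{Kn} does for pointed curves. The new point is
described relative to the nearest of the old ones. All its other relative
positions are then smooth functions of that one, so the next space is
locally a fibre product.

\subsection*{Higher rank}
The obstruction for groups is arithmetical. In a flat of an irreducible
symmetric space of higher rank, parallelograms transport lengths along a
singular line. One can then add and multiply ratios of lengths using at
most six points at a time. The b-fibration property makes each ratio so
constructed persist on a ball in the compactification. After $k$ steps the
balls are exponentially small in $k$, but the number of ratios is doubly
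exponential, and there is no room for them. The use of von Staudt's
arithmetic is suggested by its role in the singularities of Lafforgue's
spaces \cite{La}. A different obstruction to smoothness in higher rank is
due to Kloeckner \cite{Kl}.

Definitions are recalled in \S\ref{mwc}. Ordered products are discussed in
\S\ref{scales} and used in \S\ref{adding} to pass from pairs to
configurations. Fibred structures are introduced in \S\ref{fibred}, their
double spaces are constructed in \S\ref{double}, and the existence theorem
follows in \S\ref{stretched}. The converse is proved in \S\ref{boundary}.
Groups are treated in \S\ref{one} and \S\ref{high}, which depend only on
\S\ref{mwc}.

\section{Manifolds with corners}\label{mwc}

We use the language of p-submanifolds, b-maps and b-fibrations summarized
in \cite[\S1]{MS}. All b-maps are interior, $M^\circ$ is the interior of
$M$, and $f_*$ is the b-differential. For functions positive on $M^\circ$
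we write $f\simeq g$ if $f/g$ extends to be smooth and positive in the
region considered, and $f\lesssim g$ if $f/g$ is bounded.

\begin{definition}[\cite{Mel}]\label{gp}
A \emph{compact generalized product} is a sequence of compact connected
manifolds with corners $M[n]$, $n\ge1$, of dimension affine in $n$, with
b-maps $M[n]\to M[m]$ depending contravariantly on the maps
$\{1,\dots,m\}\to\{1,\dots,n\}$. Injections must give b-fibrations with
connected fibres and boundary exponents $0$ or $1$, the
\emph{projections}. Surjections must give p-embeddings, the
\emph{diagonals}. It is a \emph{stretched product} on $M=M[1]$ if the
interiors, with their maps, are the powers of $M^\circ$. It is a
\emph{simplicial compactification} of a connected Lie group $G$ if they are
the quotients $G\backslash G^n$.
\end{definition}

In \cite{Mel} a stretched product may also be taken relative to a
fibration, and right quotients are used, which inversion identifies with
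ours. We identify $G\backslash G^2$ with $G$ by $(p,q)\mapsto p^{-1}q$.

To construct either object it suffices to extend the permutations, the
projection off the last point and the diagonal repeating the last point,
since these generate all the maps. Connectedness of the fibres is
automatic. Indeed the fibre over $\xi$ is a decreasing intersection of
compact connected sets, the closures of the interior preimages of small
coordinate neighbourhoods of $\xi$.

Write $\pi_i$ and $\pi_{ij}$ for the projections retaining the indicated
points. Let $\mathcal A$ be the restriction of $\ker\pi_{1*}$ to the
diagonal of $M[2]$. A \emph{Lie structure} on $M$ is a Lie subalgebra
$\V\subset\Vb$ which is a locally free $\CI$-module and equals $\Vb$ over
the interior. A stretched product \emph{realizes} $\V$ if $\pi_{2*}$ maps
the sections of $\mathcal A$ onto $\V$. The next lemma is from \cite{Mel}.

\begin{lemma}\label{lift}
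If a stretched product realizes $\V$, then $\V$, acting on either point,
extends to b-vector fields on $M[2]$. In a simplicial compactification,
left and right translations extend to a smooth action of $G\times G$ on
$M[2]$. Only the spaces with $n\le3$ are needed.
\end{lemma}

\begin{proof}
The diagonal $\delta(p,q)=(p,q,q)$ is a section of $\pi_{12}$, and
$\pi_{23}$ maps it into the diagonal of $M[2]$. As $\pi_{23}$ is a
b-submersion, it maps $\ker\pi_{12*}$ along $\delta$ onto $\mathcal A$.
The ranks agree, so this is an isomorphism. Its inverse followed by
$\pi_{13*}$ turns a section of $\mathcal A$ into a b-vector field on
$M[2]$. In the interior this is the given vector field acting on $q$, or
the left-invariant vector field. Exchanging the points gives the other
side. For a group these fields integrate to an action, by compactness.
\end{proof}

\begin{lemma}\label{fixed}
A fixed point of a compact group acting smoothly on a manifold with corners
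is a limit of interior fixed points.
\end{lemma}

\begin{proof}
Average a strictly inward-pointing vector field over the group and follow
its integral curve from the fixed point.
\end{proof}

\section{Scales}\label{scales}

\begin{definition}
A \emph{scale} on $M$ is a finite family $\mathcal S\ni1$ of smooth
functions, positive on $M^\circ$, with the following property. At each
point, defining functions $r_1,\dots,r_k$ of the boundary hypersurfaces
through it can be ordered so that nearby, up to $\simeq$ and repetition,
$\mathcal S$ is exactly the \emph{chain}
\[
1,\ r_1,\ r_1r_2,\ \dots,\ r_1\cdots r_k.
\]
A smooth map preserving interiors is \emph{scaled} if the pull-back of
each scale function is locally $\simeq$ a scale function.
\end{definition}

For $s,s'\in\mathcal S$ the sum $s+s'$ is locally $\simeq$ one of the two,
and $s/(s+s')$ is smooth. The local hypersurfaces at a point are
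distinguished by the scale functions vanishing on them, so the existence
of a scale ensures that they are embedded.

Under a scaled map $f$ the chain at $f(p)$ pulls back to a subchain of the
chain at $p$, exactly so after the $r_i$ are adjusted by positive factors.
Thus $f$ is b-normal, with exponents $0$ or $1$. If $f$ is a b-submersion,
interior coordinates at $f(p)$ pull back to part of a system of interior
coordinates at $p$. A scaled b-submersion of compact connected manifolds is
therefore a b-fibration. If it has a scaled section, then along the section
the two chains have equal length. There $f$ is locally a projection off
$\R^d$, so the section is a p-embedding.

The following is a form of the ordered fibre product of \cite{KR2}. Smooth
functions on a closed subset of a manifold are defined by local
restriction.

\begin{lemma}\label{ordered}
Let $f:M\to Y$ and $f':M'\to Y$ be scaled maps of compact manifolds, with
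$f$ a b-submersion. Embed the fibre product of the interiors in
$M\times M'\times[0,1]^{\mathcal S\times\mathcal S'}$ using the functions
$s/(s+s')$. Its closure $M\ot_YM'$ is a manifold with corners with scale
$\mathcal S\cup\mathcal S'$, and its projection to $M'$ is a scaled
b-submersion. Scaled maps to $M$ and $M'$ which agree in $Y$ combine to a
scaled map to $M\ot_YM'$.
\end{lemma}

\begin{proof}
Work near a point of the closure, and arrange that the chain of $Y$ is a
subchain of both the others. Let $z$ complete the interior coordinates of
$Y$ to those of $M$, and let $y'$ be interior coordinates on $M'$. On the
interior, coordinates are given by $z$, $y'$ and the non-constant members
of the two chains, those from $Y$ being counted once.

At the chosen point the ratio of any two members has a limit in
$[0,\infty]$. Group together members whose ratio has a finite positive
limit. Each class has at most two members, and the classes are linearly
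ordered. Choose representatives $1=c_0,c_1,\dots,c_l$ in decreasing order.
The quotients $c_j/c_{j-1}$, the ratios within the two-member classes, $z$
and $y'$ are smooth functions of the components of the embedding.
Conversely those components are smooth functions of them. They therefore
form a chart, with the $c_j/c_{j-1}$ as boundary defining functions and
the $c_j$ as chain.

The logarithms of the members of the two chains are related to these
coordinates by an invertible linear transformation. Hence the projection to
$M'$ is a b-submersion. The last assertion holds because $s/(s+s')$ pulls
back to a smooth function.
\end{proof}

\section{Ordered configuration spaces}\label{adding}

Let $M$ be compact and connected, with a scale. A \emph{double space} is a
compact manifold $D$ with a scale and with interior $(M^\circ)^2$, such
that the flip and the diagonal extend to scaled maps and the projections
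extend to scaled b-submersions. Let $T=D\ot_MD$ be the space of triples
$(p,q,r)$ formed from the pairs $(p,q)$ and $(q,r)$. A point of $T$ is
\emph{good} if $(p,q,r)\mapsto(p,r)$ extends to a scaled map from a
neighbourhood of it to $D$.

\begin{proposition}\label{tree}
Suppose that, for every $n$, each sequence of configurations
$(p_1,\dots,p_n,r)$ in $M^\circ$ has a subsequence and an index $i$ such
that all the triples $(p_j,p_i,r)$ converge to good points. Then there is a
stretched product on $M$ with $M[2]=D$.
\end{proposition}

\begin{proof}
Let $\mathcal S_n$ consist of the pull-backs of the scale of $D$ by all the
maps $(p_i,p_j)$, $1\le i,j\le n$. Embed $(M^\circ)^n$ using these maps and
the functions $s/(s+s')$, $s,s'\in\mathcal S_n$, and let $M[n]$ be the
closure. Then $M[1]=M$ and $M[2]=D$. Any map of index sets pulls components
of the embedding back to components, and $\mathcal S_m$ back into
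$\mathcal S_n$. So all the structure maps extend smoothly.

Suppose that $M[n]$ is a manifold with corners with scale $\mathcal S_n$.
Given $\xi\in M[n+1]$, take an interior sequence converging to it and
choose $i$ as in the hypothesis, with $r=p_{n+1}$. Form $Q=D\ot_MM[n]$ by
attaching the pair $(p_i,r)$ to the point $p_i$. Forgetting some components
maps $M[n+1]$ to $Q$; let $\eta$ be the image of $\xi$.

By Lemma~\ref{ordered} each $(p_j,p_i,r)$ defines a scaled map $Q\to T$,
and it takes $\eta$ to a good point. Hence each $(p_j,r)$ is a scaled map
to $D$ on a neighbourhood $W$ of $\eta$. All the components of the
embedding of $M[n+1]$ are then smooth on $W$, so the part of $M[n+1]$ over
$W$ is a graph over $W$. Thus $M[n+1]$ is a manifold with corners with
scale $\mathcal S_{n+1}$, and $M[n+1]\to M[n]$ is a scaled b-submersion.
The diagonal $p_{n+1}=p_n$ is a scaled section of it, hence a p-embedding.
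\end{proof}

\section{Fibred structures}\label{fibred}

Number the boundary hypersurfaces $H_1,\dots,H_N$ of a compact connected
$M$, and let $x_k$ be defining functions. Give $M$ the scale
$\sigma_0=1$, $\sigma_k=x_1\cdots x_k$.

\begin{definition}\label{deffib}
A Lie structure $\V$ is \emph{fibred} if, for some numbering, there are Lie
structures $\Vb=\V_0\supset\V_1\supset\dots\supset\V_\nu=\V$, $\nu\le N$,
with $\V_k=\V_{k-1}$ away from $H_k$, and scaled b-submersions $\phi_k$
from neighbourhoods of $H_k$ to manifolds $B_k$, as follows.
\begin{enumerate}
\item[(F1)] Near each point of $\phi_k(H_k)$ there are b-vector fields
$V_1,\dots,V_m$ on $B_k$ and integers $w_\alpha\ge1$ such that, at the
points of $H_k$ above it, a local frame of $\ker\phi_{k*}$ is completed to
a frame of $\V_{k-1}$ by lifts of the $V_\alpha$, and to a frame of $\V_k$
by $x_k^{w_\alpha}$ times these lifts.
\item[(F2)] For $j<k$, near $H_k$ the function $x_j$ is $\simeq$ the
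pull-back of a function on $B_k$. Near $H_j\cap H_k$, the equality
$\phi_k(p)=\phi_k(q)$ implies $\phi_j(p)=\phi_j(q)$.
\end{enumerate}
\end{definition}

The case $\nu=0$ is $\Vb$. On a manifold $X$ with connected boundary, take
a fibration $\partial X\to Y$ and a collar. With $B=Y$ and all weights $1$
we obtain the edge structure. Weights $1$ along a contact distribution on
$Y=\partial X$ and $2$ across it give the $\Theta$-structure. With
$B=Y\times[0,1)$ and weights $1$ we obtain the fibred boundary structure,
which is the scattering structure if $Y=\partial X$. Other weights give the
structures of \cite{GH}.

Next let $M$ have fibred corners. Number the hypersurfaces compatibly with
their partial order, and choose collars and defining functions compatible
with the fibrations \cite{DLR,KR2}. If we list only the hypersurfaces
through a given corner, the extended fibrations take the form
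\[
\psi_k=(x_1,y_1,\dots,x_{k-1},y_{k-1},y_k).
\]
Let $v_k$ be $\sigma_N$ divided by those $x_j$, $j<k$, for which $H_j$
meets $H_k$. The three choices
\[
\phi_k=\psi_k,\qquad \phi_k=(\psi_k,x_k),\qquad \phi_k=(\psi_k,v_k)
\]
give the iterated edge, fibred corner and quasi-fibred boundary structures.
In each case (F2) is clear. For (F1), use on $B_k^\circ$ the coordinates
$u$ consisting of the $y_j$, the $\log x_j$ with $j<k$ and, in the last two
cases, $\log x_k$ or $\log\sigma_N$. Then $\V_{k-1}$ is defined by
requiring each $Vu$ to be divisible by a monomial in $x_1,\dots,x_{k-1}$,
and $\V_k$ by requiring one more factor $x_k$.

\section{Double spaces}\label{double}

Fix a fibred structure. Given $V_\alpha$ and $w_\alpha$ as in (F1), define
germs $t_\alpha(b,b')$ along the diagonal of $(B_k^\circ)^2$ by
\begin{equation}\label{exp}
b'=e^{t_1V_1}\cdots e^{t_mV_m}b.
\end{equation}
The derivatives at $t=0$ of a function of $b'$ are given by the operators
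$V^I=V_m^{i_m}\cdots V_1^{i_1}$. The next lemma is a version of the
construction of weightings from Lie filtrations; compare \cite{LM,Hu}.

\begin{lemma}\label{taylor}
Let $V'_\alpha,w'_\alpha$ be any choice in (F1) near the same point. Apply
to $t_\gamma$ a sequence of the $V'_\alpha$ of total weight $a$, each
acting in either variable, and let $c$ be the restriction of the result to
the diagonal. Then $x_k^a\phi_k^*c\in x_k^{w_\gamma}\CI$ near $H_k$.
\end{lemma}

\begin{proof}
Write $x=x_k$, lift the vector fields to $M$, and let $\mathcal D$ be the
algebra of operators generated by $\CI$ and $\V_k$. Since b-vector fields
preserve the ideals $x^a\CI$, a product of the $V'_\alpha$ of weight $a$,
multiplied by $x^a$, lies in $\mathcal D$. Since $\V_k$ is a Lie algebra,
$\mathcal D$ is spanned by ordered monomials in its frame, with the
vertical fields applied first. So on functions pulled back from $B_k$ each
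element of $\mathcal D$ acts as a smooth combination of the
$x^{w\cdot I}V^I$.

Acting in the second variable, $V^It_\gamma$ vanishes on the diagonal
unless $V^I=V_\gamma$, when it equals $1$. Hence
$f=t_\gamma(\phi_kp,\phi_kq)$ satisfies
\[
(Q_qf)|_{p=q}\in x^{w_\gamma}\CI\quad\text{for all }Q\in\mathcal D,
\]
where the subscript indicates the variable. This property survives
multiplication by smooth functions of $p$. It also passes from $f$ to
$W_pf$ for $W\in\V_k$, because
$(Q_qW_pf)|_{p=q}=W\big((Q_qf)|_{p=q}\big)-(W_qQ_qf)|_{p=q}$.
So we may apply $\mathcal D$ in both variables.
\end{proof}

We start from $D_0=M\ot M$, taken over a point. Let $R_k\subset D_0$ be the
closure of the interior set $\{\phi_kp=\phi_kq\}$, and put
\[
S_k=R_k\cap\{x_k(p)=x_k(q)=0\}.
\]
This is compact, and $R_k$ is only used near it. In the charts of
Lemma~\ref{ordered}, $R_k$ is defined by $s(p)/s(q)=1$ and $y(p)=y(q)$,
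where $s$ and $y$ run over the chain and interior coordinates of $B_k$. So
$R_k$ is an interior p-submanifold on which $\pi_1$ is a b-submersion. The
kernel of $\pi_{1*}$ on it is spanned by $\ker\phi_{k*}$ acting on $q$. Let
$R_{\nu+1}=S_{\nu+1}$ be the diagonal.

\begin{proposition}\label{doubles}
There are double spaces $D_0,\dots,D_\nu$, with $D_k$ a weighted blow up of
$D_{k-1}$ along the lift of $S_k$. If $\tau_k$ is a symmetric defining
function of the new face, then $\tau_k\gtrsim x_k(p)+x_k(q)$, and the scale
of $D_k$ is that of $D_{k-1}$ together with
\[
\rho_k=\big(\sigma_{k-1}(p)+\sigma_{k-1}(q)\big)\tau_k.
\]
These spaces have the following properties.
\begin{enumerate}
\item[(a)] For $l>k$, $R_l$ lifts diffeomorphically near $S_l$ to an
interior p-submanifold of $D_k$. Near the lift of $S_l$ we have
$\tau_j\simeq x_j(p)\simeq x_j(q)$ for $j\le k$, and $\V_k$, acting on $q$,
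lifts to b-vector fields spanning $\ker\pi_{1*}$.
\item[(b)] If a sequence $(p,q,r)$ converges in $T_k=D_k\ot_MD_k$ and
$\tau_j(q,r)\lesssim\tau_j(p,r)$ along it for all $j\le k$, then its limit
is good.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k=0$ this follows from Lemma~\ref{ordered} and its charts; every point
of $T_0$ is good. Assume the result for $k-1$, and write $x=x_k$.

\emph{The blow up.} By (a), near $S_k\subset D_{k-1}$ the scale functions
are $\simeq$ the $\sigma_j(p)$ and $\sigma_j(q)$, and
$\sigma_{k-1}(p)\simeq\sigma_{k-1}(q)$. The member of the chain after
$\sigma_{k-1}$ is $\sigma_k(p)+\sigma_k(q)$. So $\lambda=x(p)+x(q)$ is a
boundary defining function there, and it divides $x(p)$ and $x(q)$.

By (a) and (F1), the $V_\alpha$ acting on $q$ give a basis of the normal
bundle of $R_k$. Flowing out from $R_k$ as in \eqref{exp} gives coordinates
$(\lambda,\zeta,t)$, where $(\lambda,\zeta)$ come from $R_k$ and $\pi_1$ is
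independent of $t$. Here $\lambda$ has been changed by a positive factor.
Along the interior of $R_k$ the $t_\alpha$ are the germs \eqref{exp}. Blow
up $S_k=\{\lambda=0,t=0\}$ by setting
\[
\lambda=\tau\theta_0,\quad t_\alpha=\tau^{w_\alpha}\theta_\alpha,\qquad
\tau\ge0,\quad|\theta|=1,\quad\theta_0\ge0.
\]
Homogeneity gives the following criterion.
\begin{itemize}
\item[$(*)$] A smooth map into $D_{k-1}$ lifts to the blow up near a point
if there is a smooth $u$, positive in the interior, such that the functions
$\lambda/u$ and $t_\alpha/u^{w_\alpha}$ are smooth and not all zero at that
point. Then $\tau\simeq u$.
\end{itemize}
Let $\mathcal I^a$ be the ideal generated by the $\lambda^bt^I$ with
$b+w\cdot I\ge a$. Its elements lift to multiples of $\tau^a$.
Lemma~\ref{taylor} and Taylor's formula show that the coordinates
$t'_\gamma$ from any other choice in (F1) lie in $\mathcal I^{w'_\gamma}$.
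They also show that $t_\gamma(q,p)\in\mathcal I^{w_\gamma}$. Both statements
hold with the roles reversed. By $(*)$ the local blow ups therefore glue to
a manifold $D_k$, to which the flip lifts, with $\tau_k\simeq\tau$.

The map $(\tau,\theta,\zeta)\mapsto(\tau\theta_0,\zeta)$ is a b-submersion,
so $\pi_1$ remains one. Near the new face, $\rho_k\simeq\sigma_{k-1}\tau$
enters the chain between $\sigma_{k-1}$ and $\sigma_{k-1}\tau\theta_0$.
Elsewhere it is $\simeq$ an old scale function. So we have a scale. That
the diagonal is scaled will follow from (a) with $l=\nu+1$.

\emph{Proof of (a).} By (F2), $x(p)\simeq x(q)$ near $S_l$. Where these do
not vanish nothing has changed. Where they vanish, $R_l\subset R_k$ locally,
again by (F2). There we may use the coordinates $x(p)$, $\zeta$ and
$Y_\alpha=t_\alpha/x(p)^{w_\alpha}$, in which $R_k$ lifts diffeomorphically
to $\{Y=0\}$. This proves the claims about $R_l$ and $\tau_k$.

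Elements of $\V_k\subset\V_{k-1}$ are b-vector fields on $D_{k-1}$ and
annihilate $x(p)$, so we need only apply them to $Y$. If $W$ is
$\phi_k$-vertical, $Wt_\gamma$ vanishes to infinite order on $R_k$. By
Lemma~\ref{taylor}, $V_\beta t_\gamma\in\mathcal I^{w_\gamma-w_\beta}$.
Hence $WY_\gamma$ and $x(q)^{w_\beta}V_\beta Y_\gamma$ are smooth. At $Y=0$
the latter form an invertible diagonal matrix, while the vertical fields
span the part of $\ker\pi_{1*}$ tangent to $R_k$. This proves (a).

\emph{Proof of (b).} Let $\eta\in T_k$ be the limit. Its image under the
scaled map $T_k\to T_{k-1}$ is good, by induction. If the limit of $(p,r)$
in $D_{k-1}$ is not in $S_k$, it follows that $\eta$ is good. Otherwise
$\tau_k(p,r)\to0$, so $\tau_k(q,r)\to0$ and $(q,r)$ also tends to $S_k$.

We use the following observation twice. Suppose $(p_1,p_2,p_3)$ tends to a
good point of $T_{k-1}$, with $(p_1,p_2)$ and $(p_2,p_3)$ tending to $S_k$.
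By the proof of Lemma~\ref{ordered}, $t=t(p_2,p_1)$ and $t'=t(p_2,p_3)$
are among the interior coordinates of a chart there, and $p_2$ is a
function of the other coordinates. The point is thus a limit of interior
triples with $t=t'=0$. These lie in single fibres of $\phi_k$, so
$(p_1,p_3)$ also tends to $S_k$. The Taylor coefficients in $(t,t')$ of the
smooth function $t_\gamma(p_1,p_3)$ are of the type in Lemma~\ref{taylor},
evaluated at $p_2$. Therefore
\begin{equation}\label{mult}
t_\gamma(p_1,p_3)\in\sum_{b+w\cdot(I+J)\ge w_\gamma}
x(p_2)^b\,t^I(t')^J\,\CI .
\end{equation}
In particular $\tau_k(p_1,p_3)\lesssim\tau_k(p_1,p_2)+\tau_k(p_2,p_3)$.

Apply this first to a convergent subsequence of $(p,r,q)$. Its limit is
good by induction, since (a) gives
$\tau_j(r,q)\simeq x_j(q)\lesssim\tau_j(p,q)$ for $j<k$. We conclude that
$(p,q)$ tends to $S_k$ and that, along the subsequence,
\begin{equation}\label{ultra}
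u:=\tau_k(p,q)+\tau_k(q,r)\lesssim\tau_k(p,r).
\end{equation}
Now apply it to $(p,q,r)$. Near $\eta$ the values of $\sigma_{k-1}$ at the
three points are $\simeq$ each other, and $\rho_k(p,q)$ and $\rho_k(q,r)$
are scale functions. So $\tau_k(p,q)/u$ and $\tau_k(q,r)/u$ are smooth. By
\eqref{mult}, $t_\gamma(p,r)/u^{w_\gamma}$ is smooth, as is
$\lambda(p,r)/u$. By \eqref{ultra} they do not all vanish at $\eta$. Thus
$(*)$ lifts $(p,r)$ to $D_k$, with
$\rho_k(p,r)\simeq\rho_k(p,q)+\rho_k(q,r)$. The lift is scaled, so $\eta$
is good.
\end{proof}

\section{Stretched projections}\label{stretched}

\begin{theorem}\label{main}
Every fibred structure $\V$ on a compact connected manifold with corners
$M$ is realized by a stretched product. In particular the powers
$(M^\circ)^n$ have compactifications $M[n]$ to which all permutations
extend as diffeomorphisms, all projections as b-fibrations and all
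diagonals as p-embeddings.
\end{theorem}

\begin{proof}
We verify the hypothesis of Proposition~\ref{tree} for $D=D_\nu$. Pass to a
subsequence along which all the triples $(p_l,p_i,r)$ converge. If no
$\tau_k(p_i,r)$ tends to zero, every limit is good by
Proposition~\ref{doubles}(b). Otherwise take the largest $k$ for which one
does. Pass to a further subsequence along which a fixed $i$ minimizes
$\tau_k(p_i,r)$. Then $(p_i,r)$ tends to $S_k$, so for $j<k$
\[
\tau_j(p_i,r)\simeq x_j(r)\lesssim\tau_j(p_l,r)\quad\text{for all }l.
\]
The inequality $\tau_j(p_i,r)\lesssim\tau_j(p_l,r)$ also holds for $j=k$,
by the choice of $i$, and for $j>k$, where the right side is bounded below.
So all the limits of $(p_l,p_i,r)$ are good. Finally,
Proposition~\ref{doubles}(a) for the diagonal says that the resulting
stretched product realizes $\V$.
\end{proof}

For the scattering structure with connected boundary, $D_1$ is the usual
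scattering double space, and we recover the existence of the sequence of
b-fibrations which is the main result of \cite{MS}.

\section{Manifolds with boundary}\label{boundary}

A Lie structure on a manifold with boundary $X$ is \emph{regular} if near
each boundary point it has a frame $x^{w_\alpha}V_\alpha$, where the
$V_\alpha$ form a frame of $\bT X$ and the $w_\alpha\ge0$ are integers.

\begin{theorem}\label{converse}
For a regular Lie structure $\V$ on a compact connected manifold with
boundary the following are equivalent.
\begin{enumerate}
\item[(i)] $\V$ is realized by a stretched product.
\item[(ii)] $\V$ is realized by spaces $M[n]$, $n\le3$, satisfying the
axioms of a stretched product in that range.
\item[(iii)] $\V$ is fibred.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main} only (ii)$\Rightarrow$(iii) remains. The boundary
components are disjoint, so (F2) is automatic and we may work near one of
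them, $H=\{x=0\}$. The values of $\V$ form a subbundle $E\subset\bT X|_H$.
Let $F$ be the boundary hypersurface of $M[2]$ which meets the diagonal
over $H$, and put $\Omega=M[2]^\circ\cup F^\circ$. Both $x(p)$ and $x(q)$
define $F^\circ$. The map $\pi_1:F\to H$ is a fibre bundle, and its fibres
$F_p$ are connected since it has a section.

\emph{The groupoid.} Lemma~\ref{lift} gives bundle maps
$\pi_2^*\mathcal A\to\ker\pi_{1*}\to\pi_2^*\bT X$. The product of their
determinants is a power of $x(q)$ times a non-vanishing function. At points
of $F^\circ$ their orders of vanishing in the normal direction are upper
semicontinuous with constant sum, hence constant. The first determinant is
non-zero on the diagonal, and so on all of $F^\circ$. Thus $\V$, acting on
the second point, is transitive on each $F_p^\circ$.

Every $\xi\in\Omega$ is therefore obtained from a diagonal point by a
composite $g$ of flows, which can locally be chosen to depend smoothly on
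$\xi$. The formula $\eta\xi=g(\eta)$ extends the composition of pairs and
makes $\Omega$ a Lie groupoid. Let $G_p$ be its isotropy group at $p\in H$.

\emph{The leaves.} At every point of $F$, $\pi_{2*}(\ker\pi_{1*})$ contains
$E$. Equality holds on $F^\circ$, hence on $F$ by semicontinuity of rank.
There are now two cases.

Suppose first that $x(p)$ and $x(q)$ vanish to different orders on a
hypersurface $F'$ meeting $F$. On $F\cap F'$ a combination of the two
b-normal vectors lies in $\ker\pi_{1*}$ and is mapped by $\pi_{2*}$ to
$x\partial_x$. Since $\pi_2(F\cap F')=H$, we have $x\partial_x\in E$
everywhere. In the second case there is no such $F'$, so $\log(x(q)/x(p))$
is bounded on $F$. Then $x\partial_x\in E$ nowhere, since the flow of a
vector field with this value would make that function unbounded.

In either case the image of $E$ in $TH$ has constant rank and defines a
foliation. The map $\pi_2$ takes $F_p$ to the leaf through $p$ and is a
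submersion onto it on every face. So the leaf is compact, and $G_p$ is the
interior of a compact manifold with corners. In particular $G_p$ has
finitely many components.

Suppose $\xi\in G_p$ and $\xi^k=1$. Cyclic permutation acts smoothly on the
manifold of composable $k$-tuples in $\Omega$ with product $1$, and fixes
$(\xi,\dots,\xi)$. The interior fixed points are tuples of identities, so
$\xi=1$ by Lemma~\ref{fixed}. Hence a maximal compact subgroup of $G_p$ is
trivial, and $G_p$ is contractible. The holonomy group of the leaf is a
quotient of $\pi_0(G_p)$, so it is trivial. By Reeb stability the leaves
are the fibres of a fibration $\phi:H\to Y$.

\emph{Extension to a collar.} We find a b-submersion $\Phi$ near $H$,
extending $\phi$ and with connected fibres, whose vertical b-vector fields
lie in $\V$ and restrict to $E$.

In the first case choose $W\in\V$ equal to $x\partial_x$ along $H$. In the
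collar defined by the flow of $W/x$ we have $x\partial_x\in\V$. Now $\V$
contains $x^a\Vb$ for some $a$, and $\operatorname{ad}(x\partial_x)$ has
distinct eigenvalues on the terms of a Taylor series in $x$. So every
Taylor term of an element of $\V$ lies in $\V$. We may take $\Phi$ to be
the collar projection followed by $\phi$.

In the second case, extend a section of $\phi$ over a ball $Y'\subset Y$ to
a transversal $\Sigma\cong Y'\times[0,\epsilon)$. The map
$\pi_2:\pi_1^{-1}(\Sigma)\cap\Omega\to X$ is a submersion near $F^\circ$,
and over $\phi^{-1}(Y')$ it is a bundle with contractible fibres. If $s$ is
a section of it near $\phi^{-1}(Y')$, then $\pi_1s$ is a submersion to
$\Sigma$ extending $\phi$. Its vertical fields lie in $\V$, because $s$
maps them into $\ker\pi_{1*}$. Conversely, any such submersion comes from
the section $s(q)=(q_0,q)$, with $q_0$ the point of $\Sigma$ in the fibre
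through $q$. This is smooth up to $H$, since vertical flows lead from $q_0$
to $q$.

By contractibility, a section given near a closed subset of $\phi^{-1}(Y')$
can be extended without changing its germ there. So by induction over a
finite cover of $Y$ we can choose these local submersions to have the same
fibres on overlaps. The quotient map by these fibres is $\Phi$. Its target
is a manifold with boundary $Y$.

\emph{Frames.} In a regular frame at a point of $H$, replace the elements
of weight zero by a frame of $\ker\Phi_*$. In the first case also replace
the other $V_\alpha$ by their values at $x=0$. Restrict the $V_\alpha$ of
positive weight to a transversal $\Sigma$, taken to be a product in the
first case, and push them forward by $\Phi$. This gives vector fields on
the base, which define a module as in (F1). Along $\Sigma$ its frame is
related to that of $\V$ by a smooth invertible matrix. Both modules are
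invariant under the vertical flows, which carry $\Sigma$ to all points
above it. Hence they coincide.
\end{proof}

\section{Groups of rank one}\label{one}

From now on $G$ is connected and semisimple with finite centre, and $K$ is
a maximal compact subgroup. Let $\mathfrak g=\fk+\mathfrak p$ be the Cartan
decomposition, with involution $\theta$, and let $\fa\subset\mathfrak p$ be
maximal abelian. Fix a system of simple restricted roots.

\begin{theorem}\label{rankone}
If every simple factor of $G$ has real rank at most one, then $G$ has a
simplicial compactification.
\end{theorem}

\begin{proof}
Suppose first that $G$ is simple of rank one, with simple root $\alpha$.
Let $a_x\in\exp\fa$ satisfy $\alpha(\log a_x)=-\log x$. Let $N^\pm$ be the
two unipotent root groups and $M_0$ the centralizer of $\fa$ in $K$.

\emph{Pairs.} Allowing $x=0$ in the polar decomposition $ka_xk'$ gives the
real wonderful compactification $\oG$; compare \cite{ADMV}. It is a
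manifold with boundary to which inversion and both translations extend
smoothly. It is covered by the translates of the chart
\[
N^-\times M_0\times[0,\infty)\times N^+\ni(\bar n,m,x,n)\longmapsto
\bar n\,m\,a_x\,n ,
\]
and $\oG/K$ is $G/K$ together with its sphere at infinity. The chart shows
that $\mathfrak g\oplus\mathfrak g$ spans $\bT\oG$. We also write $x$ for a
global boundary defining function.

Call $(g,h)\in\oG^2$ \emph{composable} unless $g^{-1}K$ and $hK$ are the
same point at infinity. Multiplication extends smoothly to composable
pairs, with $x(gh)\simeq x(g)x(h)$. To see this when both lie on the
boundary, use double transitivity on the sphere to reduce to a
neighbourhood of $(a_0,a_0)$. For $n,\bar n'$ near the identity write
$n\bar n'=\bar n''m''a_cn''$. Then
\[
a_x\,n\bar n'\,a_{x'}=(a_x\bar n''a_x^{-1})\;m''a_{cxx'}\;
(a_{x'}^{-1}n''a_{x'}),
\]
and both conjugates are smooth down to $x=x'=0$. By equivariance the
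extended multiplication is a b-submersion.

\emph{Trees.} Let $\mathcal T$ be a tree with leaves $1,\dots,n$, $n\ge2$,
whose other vertices have valence at least three. Label its oriented edges
by $g_e\in\oG$, with reversal corresponding to inversion. Require that the
product along every embedded path can be formed through composable pairs.
This defines an open subset of a power of $\oG$. On it acts the group with
one copy of $G$ for each inner vertex, by
$g_e\mapsto\gamma_vg_e\gamma_{v'}^{-1}$ for $e=(v,v')$, with $\gamma=1$ at
the leaves.

The action is proper. Indeed, the products from an inner vertex $v$ to
leaves in three different branches give three points of $\oG/K$, no two of
which are the same point at infinity. A divergent sequence $\gamma_v$ has a
subsequence contracting the complement of one point at infinity, locally
uniformly, to a point at infinity. It would make two of the three coalesce
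there. The action is free in the interior, and hence everywhere by
Lemma~\ref{fixed}. So the quotient $U_{\mathcal T}$ is a manifold with
corners with interior $G\backslash G^n$.

If $e$ is an inner edge, the set in $U_{\mathcal T}$ where $g_e\in G$ is
$U_{\mathcal T/e}$, as one sees by normalizing $g_e=1$. Glue the
$U_{\mathcal T}$ along these open sets to form $M[n]$. Its boundary
hypersurfaces are labelled by the partitions of the leaves defined by
edges, and permutations act on it.

Along an interior sequence converging in $U_{\mathcal T}$, the suitably
normalized distances in $G/K$ satisfy
\[
d(p_iK,p_jK)=\sum_{e\text{ between }i\text{ and }j}|\log x(g_e)|+O(1).
\]
The edge lengths of a tree are recovered from four-point differences of
distances between leaves. So the sequence determines which partitions
belong to edges with $g_e\to\partial\oG$. Any two of its limits therefore
lie in one $U_{\mathcal T}$, and $M[n]$ is Hausdorff.

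Conversely, $n$ points in the hyperbolic space $G/K$ can be joined by a
tree of geodesic segments along whose paths distance is additive up to a
constant depending only on $n$ and $G$; this is the tree approximation of
\cite{Gr}. Given an interior sequence, pass to a subsequence for which the
tree is fixed and the labels converge. Additivity makes the limits
composable along paths. So $M[n]$ is compact.

Trivalent trees suffice to cover $M[n]$. For these, forgetting a leaf drops
one label and multiplies two others. This is a b-normal b-submersion with
exponents $0$ or $1$. If two new edges are attached at the leaf $n$ of
$\mathcal T$, the set where both have labels in $G$ is
$U_{\mathcal T}\times G$. In it the diagonal is $U_{\mathcal T}\times\{1\}$.
With $M[1]$ a point, we have a simplicial compactification.

\emph{The general case.} Write $G=\widetilde G/\Gamma$, with $\widetilde G$
the product of the simple factors and $\Gamma$ finite and central. Compact
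factors need no compactification, so taking products deals with
$\widetilde G$. The group $\Gamma^n/\Gamma$ acts on the resulting $M[n]$ by
translating the points. It preserves each boundary hypersurface and acts
freely, by Lemma~\ref{fixed}. The quotients compactify $G\backslash G^n$ as
required.
\end{proof}

\section{Groups of higher rank}\label{high}

Suppose that $G$ has a simplicial compactification $M[n]$, about which
nothing further is assumed, and put $\oG=M[2]$. By Lemmas~\ref{lift}
and~\ref{fixed}, $G\times G$ acts on $\oG$, and $K$ acts freely from either
side.

\subsection{Limits of representations}
Let $\psi$ be an irreducible finite-dimensional real representation, with
an inner product making $\psi(K)$ orthogonal and $\psi(\mathfrak p)$
symmetric. Put
\[
P_\psi(g)=\psi(g)\psi(g)^*/\tr\big(\psi(g)\psi(g)^*\big).
\]
We recover its limits from stabilizers, as is done for Satake
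compactifications in \cite{GJT}.

\begin{lemma}\label{satake}
$P_\psi$ extends continuously to $\oG$.
\end{lemma}

\begin{proof}
Let $g_j\to\xi\in\oG$. By the Cartan decomposition, along a subsequence
$g_j=u_jb_jk_j$, where $u_j\to u\in G$, $k_j\to k\in K$ and
$b_j\in\exp\fa$. Here a fixed set $\Theta$ of simple roots vanishes on
$\log b_j$ and the other simple roots tend to $+\infty$. Then
$b_j\to\eta=u^{-1}\xi k^{-1}$. Let $LN_\Theta$ be the standard parabolic
subgroup associated to $\Theta$. Let $\Pi$ be the orthogonal projection
onto the weight spaces whose weights differ from the highest by
combinations of $\Theta$. Then $P_\psi(g_j)$ tends to the normalization of
$\psi(u)\Pi\psi(u)^*$. We must show that this depends only on $\xi$.

The group $L$ commutes with each $b_j$, so $l\eta=\eta l$ for $l\in L$. For
$n\in N_\Theta$ we have $b_j^{-1}nb_j\to1$, so $n\eta=\eta$. Thus the
isotropy algebra $\fs$ of $\eta$ for the left action contains $\fn_\Theta$
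and is normalized by $\fl$. By freeness, $\fs\cap\fk=0$.

Since $\fa$ normalizes $\fs$, it is the sum of its intersections with the
root spaces and with the centralizer $\mathfrak g_0$ of $\fa$. Suppose it
contained a root vector $W\notin\fn_\Theta$. Then
$\theta W\in\fl+\fn_\Theta$ normalizes $\fs$, and $[\theta W,[\theta W,W]]$
is a non-zero multiple of $\theta W$. This would give
$0\ne W+\theta W\in\fs\cap\fk$. Hence $\fs\subset\mathfrak g_0+\fn_\Theta$,
and $\fn_\Theta$ is the set of nilpotent elements of $\fs$. So $\xi$
determines $\operatorname{Ad}(u)\fn_\Theta$, and therefore both $\Theta$
and the coset $uLN_\Theta$.

Let $u',\eta'$ come from a second sequence with limit $\xi$. Then
$u'=ue^Ymn$ with $Y\in\fl\cap\mathfrak p$, $m\in L\cap K$ and
$n\in N_\Theta$. It follows that $\eta K=e^Y\eta'K$. So the group $G'$
preserving $\eta K$ under the left action contains $L\cap K$ and its
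conjugate by $e^Y$. If $Y$ is not central in $\fl$, these generate a group
whose Lie algebra contains a non-compact simple ideal of $\fl$. But
$g\eta=\eta h(g)$ defines a continuous homomorphism $h:G'\to K$, whose
differential must vanish on that ideal. The ideal would then lie in $\fs$,
contradicting $\fs\cap\fk=0$.

So $Y$ is central in $\fl$, and $\psi(e^Y)$ is scalar on the range of
$\Pi$. Also $\psi(m)$ is orthogonal and commutes with $\Pi$, and
$\psi(n)\Pi=\Pi$. The two limits therefore agree.
\end{proof}

\subsection{A logarithmic metric}
On the interior of a compact manifold with corners choose a Riemannian
metric which, in relatively compact coordinate patches $(x,y)$ with
$x_i<1/2$, is comparable to
\[
\sum_i\big(d(1/\ell_i)\big)^2+|dy|^2,\qquad\ell_i=-\log x_i.
\]
The condition is independent of coordinates. This metric dominates a
multiple of an ordinary one, so continuous functions on the compact
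manifold are uniformly continuous. Each patch is Euclidean and bounded in
the variables $(1/\ell,y)$. So for $r\le1$ an $r$-separated set has at most
$Cr^{-\dim}$ points. All balls below are taken in the interior, for such
metrics.

\begin{lemma}\label{colip}
For a projection $\pi:M[n]\to M[m]$ there is $c>0$ such that
\[
\pi\big(B(\xi,cr)\big)\subset B(\pi\xi,r),\qquad
B(\pi\xi,cr)\subset\pi\big(B(\xi,r)\big)
\]
for all interior $\xi$ and all $r>0$.
\end{lemma}

\begin{proof}
Locally $\pi$ retains some of the $y$ and has
$\ell'_j=\sum_{i\in I_j}\ell_i$, with the $I_j$ disjoint. Since
$|\partial_{\ell_i}|=\ell_i^{-2}$, its differential is bounded. Lift
$\partial_{\ell'_j}$ to
$\sum_{I_j}\ell_i^2\partial_{\ell_i}/\sum_{I_j}\ell_i^2$, which has length
$O((\ell'_j)^{-2})$, and lift each $\partial_y$ to itself. A partition of
unity gives a horizontal lift bounded for our metrics. It is also bounded
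for b-metrics, which are complete. So interior paths lift to interior paths
of comparable length.
\end{proof}

\subsection{Arithmetic in a flat}
Regard $(Z_1,\dots,Z_n)\in\fa^n$ as the configuration
$(e^{Z_1},\dots,e^{Z_n})$. Call a function on $G\backslash G^n$
\emph{$r$-stable} on $\mathcal F\subset\fa^n$ if it is bounded on the
$r$-neighbourhood of $\mathcal F$, and \emph{stable} if this holds for some
$r>0$. Linear combinations of $r$-stable functions are $r$-stable.
Lemma~\ref{colip} gives two further rules, with a single constant $c$ for
all projections $\pi$ between the spaces with $n\le6$.
\begin{itemize}
\item If $f$ is $r$-stable on $\pi\mathcal F$, then $\pi^*f$ is
$cr$-stable on $\mathcal F$.
\item If $\pi^*f$ is $r$-stable on $\mathcal F$, then $f$ is $cr$-stable on
$\pi\mathcal F$.
\end{itemize}
Let $\mu$ be the Cartan projection from $G$ to the closed positive chamber.
Fix a simple root $\alpha$ and put $d(p,q)=\alpha(\mu(p^{-1}q))$.

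\begin{lemma}\label{basic}
The function $d$ is stable on the pairs in $\fa^2$ where it vanishes. The
function $d(p_1,p_3)-d(p_1,p_2)-d(p_2,p_3)$ is stable on the triples for
which $Z_2-Z_1$ and $Z_3-Z_2$ lie in a common closed Weyl chamber.
\end{lemma}

\begin{proof}
For each simple root $\beta$ there is an irreducible representation
$\psi_\beta$ whose highest restricted weight $\chi_\beta$ has multiplicity
one and is a positive multiple of the corresponding fundamental weight
\cite{Ti}. The two largest singular values of $\psi_\beta(g)$ are
$e^{\chi_\beta(\mu(g))}$ and $e^{(\chi_\beta-\beta)(\mu(g))}$.

If $\alpha(\mu(g))=0$, the two largest eigenvalues of $P_{\psi_\alpha}(g)$
are equal, and at least $1/\dim\psi_\alpha$. By Lemma~\ref{satake} their
ratio is at most $2$ on a ball of fixed radius about $g$. This is the first
claim.

For $\psi=\psi_\beta$ and Hilbert--Schmidt norms,
\[
\frac{\|\psi(gh)\|^2}{\|\psi(g)\|^2\|\psi(h)\|^2}
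=\tr\big(P_{\psi^\vee}(g^{-1})P_\psi(h)\big),\qquad
\psi^\vee(g)=\psi(g^{-1})^*.
\]
By Lemma~\ref{satake} this is uniformly continuous in $(g,h)$. It is at
most $1$. If $g$ and $h$ are exponentials from one closed chamber, they
share a top eigenvector, and it is at least $(\dim\psi)^{-2}$. So
$\chi_\beta(\mu(gh)-\mu(g)-\mu(h))$ is bounded within a fixed distance of
such pairs. The $\chi_\beta$ span $\fa^*$, and the second claim follows.
\end{proof}

\begin{theorem}\label{higher}
If $G$ has a simple factor of real rank at least two, then it has no
simplicial compactification. Indeed there are no spaces $M[n]$, $n\le6$,
satisfying the axioms in that range.
\end{theorem}

\begin{proof}
Only these spaces have been used above. Choose distinct simple roots
$\alpha,\beta$ of that factor. Let $\omega,\omega'\in\fa$ be the
corresponding elements of the basis dual to the simple roots. Thus
$d(Z,Z+t\omega)=t$ for $t\ge0$. For integers $m\ge0$ put
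\[
\begin{gathered}
f_m(p,q,p',q')=d(p,q)-m\,d(p',q'),\\
\mathcal F_m=\big\{\big(a\omega,(a+mt)\omega,b\omega,(b+t)\omega\big):
a,b\in\R,\ t\ge0\big\}.
\end{gathered}
\]
Let $r(m)$ be the supremum of the $r\le1$ for which $f_m$ is $r$-stable on
$\mathcal F_m$. Lemma~\ref{basic} gives $r(0)>0$.

\emph{Translation.} We show that $r(1)>0$. For $\mathcal U\subset\fa$
consider the parallelograms
\[
\mathcal P(\mathcal U)=\{(Z,Z+t\omega,Z+U,Z+U+t\omega):
Z\in\fa,\ t\ge0,\ U\in\mathcal U\}.
\]
Let $W_\omega$ be the stabilizer of $\omega$ in the Weyl group. Take
$\mathcal U=[0,\infty)w\omega'$ with $w\in W_\omega$. Then $U$ and
$t\omega$ lie in a common closed chamber. By Lemma~\ref{basic}, near
$\mathcal P(\mathcal U)$,
\[
d(p,q)+d(q,q')=d(p,q')+O(1)=d(p,p')+d(p',q')+O(1).
\]
As $\alpha(\omega')=0$, the same lemma bounds $d(q,q')$ and $d(p,p')$. So
$f_1$ is stable on $\mathcal P(\mathcal U)$.

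If $f_1$ is stable on $\mathcal P(\mathcal U)$ and on
$\mathcal P(\mathcal U')$, then it is stable on
$\mathcal P(\mathcal U+\mathcal U')$. To see this, insert the intermediate
pair and apply the two rules in $M[6]$. Now $\sum_{w\in W_\omega}w\omega'$
is fixed by $W_\omega$, so it is a multiple of $\omega$. The multiple is
positive, because $\langle\omega,\omega'\rangle>0$ in an irreducible root
system. Hence $f_1$ is stable on $\mathcal P([0,\infty)\omega)$. Exchanging
the two pairs, it is stable on $\mathcal P(\R\omega)\supset\mathcal F_1$.

\emph{Sums and products.} There is $\kappa\in(0,1)$, independent of $m$ and
$m'$, such that
\begin{equation}\label{arith}
r(m+m'),\ r(mm')\ \ge\ \kappa\min\big(r(m),r(m')\big).
\end{equation}
For the sum, adjoin the point $o=(a+mt)\omega$ to a configuration in
$\mathcal F_{m+m'}$. Then apply the two rules and Lemma~\ref{basic} to
\[
f_{m+m'}=f_m(p,o,p',q')+f_{m'}(o,q,p',q')
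+\big(d(p,q)-d(p,o)-d(o,q)\big).
\]
For the product, adjoin $(p'',q'')=(0,m't\omega)$ to a configuration in
$\mathcal F_{mm'}$ and use
\[
f_{mm'}=f_m(p,q,p'',q'')+m\,f_{m'}(p'',q'',p',q').
\]
The coefficient $m$ affects the bound on the function but not the radius.

\emph{Counting.} Let $N_k=2^{2^k}$ and $r_k=\min_{m\le N_k}r(m)$. Then
$r_0>0$. Every $m\le N_k$ has the form $m'N_{k-1}+m''$ with
$m',m''\le N_{k-1}$. So \eqref{arith} gives $r_k\ge\kappa^{2k}r_0$.

Fix $k$ and consider the points
$\xi_m=(0,mt\omega,0,t\omega)\in\mathcal F_m$ for $0\le m\le N_k$. Each
$f_m$ is bounded on $B(\xi_m,r_k/2)$, uniformly in $t$, whereas
$f_m(\xi_{m'})=(m'-m)t$. For large $t$ the $\xi_m$ are therefore
$r_k/2$-separated in $M[4]$. Hence
\[
2^{2^k}\le C\big(\kappa^{2k}r_0/2\big)^{-3\dim G}\quad\text{for all }k,
\]
which is impossible.
\end{proof}

\end{document}
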